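\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def \ra {\rightarrow}
\def \mbz {\mathbb Z}
\def \mbq {\mathbb Q}
\def \mbr {\mathbb R}
\def \mbc {\mathbb C}
\def \mbp {\mathbb P}
\def \mco {\mathcal O}
\def \mcX {\mathcal X}
\def \mcL {\mathcal L}
\def \Pic {{\rm Pic}}

\begin{document}
\title{Euler numbers of non-K\"ahler Calabi--Yau fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler number of a Calabi--Yau fourfold is divisible by six. We show that every multiple of six from $-390$ on is the Euler number of infinitely many non-homeomorphic non-K\"ahler Calabi--Yau fourfolds. In dimensions five, six and seven, we determine the set of Euler numbers of Calabi--Yau manifolds completely.
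\end{abstract}
\maketitle

\section{Introduction}

A \emph{Calabi--Yau $n$-fold} will mean a compact complex manifold $M$ of dimension $n$ that is simply-connected, has trivial canonical bundle and satisfies $H^i(M,\mco_M)=0$ for $0<i<n$. We write $\chi(M)$ for its topological Euler number. For $n=2$ one obtains the $K3$ surfaces, which are K\"ahler (\cite{Si}) and have Euler number $24$. For $n\ge3$, a K\"ahler Calabi--Yau $n$-fold is projective, because $H^2(M,\mco_M)=0$. Non-K\"ahler threefolds, which are central to Reid's proposal for connecting the projective ones (\cite{Re}), are known to have infinitely many different Euler numbers (\cite{Fr, HaSa}).

Much less is known in dimension four. There the Euler number is a multiple of $6$ (Lemma \ref{lemdiv}) and it determines all the Chern numbers, since $c_2^2=480+\chi(M)/3$ by the Riemann--Roch theorem. Lee gave a non-K\"ahler example with Euler number $108$ and reported that varying the data of his construction produced no other value (\cite{Le1}). Sano constructed non-K\"ahler Calabi--Yau $n$-folds with arbitrarily large second Betti number for each $n\ge4$, but all his fourfolds have Euler number $288$ (\cite{Sa}). These are the two constructions recorded in the recent survey \cite{Le2}. Our main result is the following:

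\begin{theorem}\label{main}
Let $e$ be a multiple of $6$ with $e\ge-390$, or let $e=-432$. Then there exist non-K\"ahler Calabi--Yau fourfolds with Euler number $e$ and arbitrarily large second Betti number.
\end{theorem}

Thus, from $-390$ on, divisibility by $6$ is the only restriction. For comparison, the Euler numbers in the list of toric hypersurface fourfolds of Sch\"oller and Skarke range from $-252$ to $1820448$ (\cite{ScSk}), and we know of no earlier Calabi--Yau fourfold, K\"ahler or not, with Euler number below $-252$. We have not been able to decide whether \emph{every} multiple of $6$ occurs. In the next three dimensions the corresponding question has a complete answer.

\begin{theorem}\label{higher}
Let $(n,d)$ be $(5,24)$, $(6,4)$ or $(7,12)$. An integer is the Euler number of a Calabi--Yau $n$-fold if and only if it is divisible by $d$. Each such integer is attained by non-K\"ahler Calabi--Yau $n$-folds with arbitrarily large second Betti number.

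Moreover, for every $n\ge5$, the Euler numbers of non-K\"ahler Calabi--Yau $n$-folds are unbounded both above and below.
\end{theorem}

For $n\ge5$, unboundedness in one direction, depending on the parity of $n$, was shown in \cite{Sa}.

We use two constructions. The first one smooths a normal crossing variety whose components are glued by an automorphism of infinite order. This idea is due to Hashimoto and Sano (\cite{HaSa}). We follow Sano's version of it (\cite{Sa}), in which the double locus is a fiber product over $\mbp^1$ of the kind studied by Schoen (\cite{Sc}). The new point is to let reducible fibers of the two factors lie over the same points. This creates divisors that can be blown up any number of times, changing the Euler number in small steps.

The second construction gives the small and negative values. It starts from the pull-back of a $K3$ twistor family to a curve, as in Fei's generalized Calabi--Gray manifolds (\cite{Fe}). We divide it by a dihedral group, much as Kovalev and Lee divide $K3\times\mbp^1$ by an involution (\cite{KoLe}), and take a fiber product with a rational elliptic surface.

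The paper is arranged as follows.

Section \ref{sec2} contains the background: a smoothing theorem, twistor families, a resolution of fiber products and the divisibility of Euler numbers.

The normal crossing variety is built in Section \ref{sec3}, and the quotient of the twistor family in Section \ref{sec4}.

In Section \ref{sec5}, we obtain Calabi--Yau manifolds from both and prove Theorems \ref{main} and \ref{higher}.

\section{A smoothing theorem, twistor families and fiber products}
\label{sec2}

The following is the theorem of Kawamata and Namikawa (Theorem 4.2 in \cite{KaNa}). It does not require $\mcX$ itself to be projective; see \S2 of \cite{HaSa}.

\begin{theorem}\label{smoothing}
Let $\mcX=X_1\cup X_2$ be the normal crossing variety obtained by gluing two smooth projective $n$-folds, $n\ge3$, along a smooth connected divisor $D$. Assume that
\begin{enumerate}
\item $D$ is anticanonical in $X_1$ and in $X_2$, so that $\omega_\mcX\simeq\mco_\mcX$,
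\item $H^{n-1}(\mcX,\mco_\mcX)=0$ and $H^{n-2}(X_i,\mco_{X_i})=0$ for $i=1,2$,
\item $N_{D/X_1}\otimes N_{D/X_2}$ is trivial.
\end{enumerate}
Then $\mcX$ is the central fiber of a proper holomorphic map $\mathfrak X\ra\Delta$ from a complex manifold to a disk, whose other fibers $M_z$ are smooth.
\end{theorem}

After shrinking $\Delta$, the manifold $\mathfrak X$ deformation retracts onto $\mcX$. The retraction induces the Clemens map $M_z\ra\mcX$, which is a homeomorphism over $\mcX-D$ and is the circle bundle of $N_{D/X_1}$ over $D$ (see \S2 of \cite{HaSa}).

Next, let $K$ be a $K3$ surface. Each K\"ahler class on $K$ contains a unique Ricci-flat K\"ahler form $\kappa$ (\cite{Ya}). Let $\omega$ be a holomorphic two-form with $\omega\wedge\bar\omega=2\kappa^2$ and put
$$\omega_\zeta=\omega+2\zeta\kappa-\zeta^2\bar\omega .$$
The \emph{twistor space} $\mathcal T$ is $K\times\mbp^1$ with a complex structure for which the projection $\zeta:\mathcal T\ra\mbp^1$ is holomorphic and $\omega_\zeta\wedge d\zeta$ is a meromorphic three-form with neither zeros nor poles over $\zeta\ne\infty$. The fiber over $\zeta\neq\infty$ is a $K3$ surface with holomorphic two-form $\omega_\zeta$ (\S3 of \cite{HKLR}).

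Only countably many fibers of $\mathcal T$ are projective. Indeed, an integral class of type $(1,1)$ on three fibers is orthogonal to $\omega$, $\bar\omega$ and $\kappa$. Since $H^2(K,\mbr)$ has signature $(3,19)$, its square is not positive.

By a \emph{fibration} we mean a connected compact complex manifold $P$ with a holomorphic map $t$ onto $\mbp^1$ that has connected fibers. The fibers $P_t$ are regarded as divisors. On any space over $\mbp^1$, the class of a fiber is denoted by $f$. We compute Euler numbers by additivity and by integration along fibers.

Let $P$ and $T$ be fibrations, and suppose that the following data are given over each common critical value $t_0$ (read $1/t$ for $t-t_0$ if $t_0=\infty$):
\begin{itemize}
\item Near each point of the critical locus $\Sigma\subset P_{t_0}$, there are coordinates $(u,v,\dots)$ on $P$ with $t-t_0=uv$. The branch $\{u=0\}$ is chosen consistently along $\Sigma$.
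\item $T_{t_0}=V_1+\dots+V_l$ is written as an ordered sum of smooth prime divisors. Repetitions are allowed.
\end{itemize}
Near $\Sigma\times T_{t_0}$, the fiber product $P\times_{\mbp^1}T$ has the equation
\begin{equation}\label{local}
uv=y_1\cdots y_l,
\end{equation}
where $y_i$ is a local equation of $V_i$. Elsewhere it is smooth. The ideals $(u,y_1\cdots y_i)$, $0<i<l$, are invertible outside $\Sigma\times T_{t_0}$. So blowing them up defines a compact complex space, which we denote by $P*T$. Any automorphism of $P$ over $\mbp^1$ that preserves the chosen branches lifts to $P*T$.

\begin{lemma}\label{lemres}
\begin{enumerate}
\item $P*T$ is smooth. Over \eqref{local}, it is covered by charts $U_i=\{u_iv_i=y_i\}$, $1\le i\le l$, with
$$u=u_iy_1\cdots y_{i-1},\qquad v=v_iy_{i+1}\cdots y_l .$$
\item The fiber of $P*T$ over $(x,y)\in\Sigma\times T_{t_0}$ is a disjoint union of copies of $\mbc^*$ and of the points $o_i=\{u_i=v_i=0\}$, one for each $i$ with $y\in V_i$.
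\item The canonical class of $P*T$ is the pull-back of $K_P+K_T+2f$, and $H^j(P*T,\mco)=H^j(P\times_{\mbp^1}T,\mco)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blow-up is the closure of the graph of the $\mbp^1$-valued functions $w_i=u/(y_1\cdots y_i)$. They satisfy $w_0=u$, $w_l=1/v$ and $w_{i-1}=y_iw_i$. By taking, at each point, the first $i\ge1$ with $w_i\ne0$, we see that the open sets $\{w_{i-1}\ne\infty,\ w_i\ne0\}$ cover it. On such a set put $u_i=w_{i-1}$ and $v_i=1/w_i$. Then $u_iv_i=y_i$ and
$$w_h=u_iy_{h+1}\cdots y_{i-1}\quad(h<i),\qquad 1/w_h=v_iy_{i+1}\cdots y_h\quad(h\ge i).$$
This identifies the open set with $U_i$, which is smooth because $V_i$ is. We have shown (1).

Over $u=v=0$, the sequence $(w_0,\dots,w_l)$ consists of zeros, then possibly some terms in $\mbc^*$ that determine each other, and then infinities. It can pass from one kind of term to the next only at an index $i$ with $y_i=0$. This gives (2).

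Let $\Omega$ be a local volume form in the coordinates of $T$ and the remaining coordinates of $P$. The form $(du/u)\wedge\Omega$ generates the dualizing sheaf of \eqref{local}, and its pull-back $(du_i/u_i)\wedge\Omega$ generates the canonical sheaf of $U_i$. Hence the resolution is crepant, and adjunction in $P\times T$ gives its canonical class. The fiber product is normal, being a hypersurface that is smooth in codimension one. The higher direct images of the canonical sheaf of the resolution vanish by the Grauert--Riemenschneider theorem (\cite{Ta}). By crepancy, so do those of the structure sheaf, and (3) follows.
\end{proof}

Finally, we recall the standard restrictions on the Euler number.

\begin{lemma}\label{lemdiv}
For $n=4,5,6,7$, the Euler number of a Calabi--Yau $n$-fold $M$ is divisible by $6$, $24$, $4$, $12$ respectively.
\end{lemma}

\begin{proof}
Let $x_p=\sum_q(-1)^{p+q}\dim H^q(M,\Omega^p_M)$. Then $x_p=x_{n-p}$ by Serre duality, and $\sum x_p=\chi(M)$. As $c_1=0$, the identity of Libgober and Wood (\cite{LiWo}) reads
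$$\sum_p(2p-n)^2x_p=\frac n3\chi(M).$$
It is a consequence of the Riemann--Roch theorem, so it needs no K\"ahler hypothesis. If $n$ is even, the left side is divisible by $8$, so $24$ divides $n\chi(M)$. If $n$ is odd, then $\sum((2p-n)^2-1)x_p$ is divisible by $16$, so $48$ divides $(n-3)\chi(M)$.
\end{proof}

\section{Construction of a normal crossing variety $\mcX=X_1\cup X_2$}
\label{sec3}

Fix $n\ge4$ and a fibration $T$ such that
\begin{itemize}
\item $T$ is a projective rational variety of dimension $n-2$ with $K_T\sim-f$,
\item $T_0$ and $T_\infty$ are reduced simple normal crossing divisors, possibly smooth.
\end{itemize}
Let $F$ be a smooth fiber of $T$. For $t=0,\infty$, write $T_t=V_1+\dots+V_l$. We put
$$\delta=\chi(T)-2\chi(F),\qquad \mu_t=\sum_i\chi(V_i)+\sum_{h<i}\chi(V_h\cap V_i).$$

Choose general linear forms $\ell_0,\ell_\infty$ and general quadratic forms $q_0,q_\infty$ on $\mbp^2$, and consider the rational elliptic surface
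$$S=\{\ell_0q_0=t\,\ell_\infty q_\infty\}\subset\mbp^2\times\mbp^1 .$$
After rescaling $\ell_0$, the fibrations $S$ and $T$ have no common critical value outside $\{0,\infty\}$. For $t=0,\infty$ we have $S_t=A_t+B_t$, where the line $A_t$ and the conic $B_t$ meet transversally at two points. The other fibers are irreducible, because the only collinear triples of base points are those on $\ell_0$ and $\ell_\infty$. Let $H$ be the pull-back to $S$ of the class of a line. Then $H\sim A_t+R_t$, where $R_t$ is the sum of the three sections given by the base points on $\ell_t$.

Let $E$ be the generic fiber of $S$, a curve over $\mbc(t)$. The space $\Pic(E)_\mbq$ has dimension $10-3=7$. Let $\Lambda$ be the subspace spanned by $H$ and the five sections in $R_0\cup R_\infty$. It is a proper subspace containing a class of nonzero degree, so there is a class $\xi\in\Pic^0(E)$ that is not in $\Lambda$. The translation by $2\xi$ extends to an automorphism $\tau$ of $S$ over $\mbp^1$. Being a square, $\tau$ preserves every component of every fiber. For $m\in\mbz$, let $H_m=(\tau^m)^*H$. Then
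\begin{equation}\label{transl}
H_m|_E\sim H|_E-6m\xi .
\end{equation}

\begin{lemma}\label{lemgrow}
There is an integer $c>0$ such that $H_m+H_{-m}\sim2H+cm^2f$ for all $m$.
\end{lemma}

\begin{proof}
A class on $S$ that is trivial on $E$ is an integral combination of $f$, $A_0$ and $A_\infty$. If it is also orthogonal to $A_0$ and $A_\infty$, it is a multiple of $f$. By \eqref{transl}, this applies to $H_m+H_{-m}-2H$, which is therefore $c_mf$ for some integer $c_m$. It also applies to $(H_m-H)-m(H_1-H)$. Intersecting the first class with $H$, we get
$$3c_m=2H\cdot H_m-2=-(H_m-H)^2=-m^2(H_1-H)^2 .$$
The class $H_1-H$ is orthogonal to $f$ and is not proportional to $f$. Hence its square is negative by the Hodge index theorem.
\end{proof}

Let $P$ be the blow-up of $\mbp^2\times\mbp^1$ along $A_0$ and $A_\infty$. We identify $S$ with its strict transform. Then
$$K_P+S\sim-f,\qquad N_{S/P}\sim 3H+f-A_0-A_\infty .$$
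For $t=0,\infty$, the fiber $P_t$ is the union of a plane and an exceptional ruled surface, which cross along a line $\Sigma$. We take the exceptional surface as the branch $\{u=0\}$; it cuts out $A_t$ on $S$. The surface $S$ meets $\Sigma$ at the two points of $A_t\cap B_t$. Near these, $S=\{w=0\}$ in suitable coordinates $(u,v,w)$.

Put
$$Y=P*T,\qquad D=S*T,$$
and let $p:D\ra S$ be the projection. The ideals blown up are globally defined, so $Y$ is a smooth projective $n$-fold, with a birational morphism to $\mbp^2\times T$. By Lemma \ref{lemres}, $D$ is the inverse image of $S$ in $Y$ and is a smooth anticanonical divisor. Its normal bundle is $p^*N_{S/P}$. The automorphism $\tau$ lifts to an automorphism of $D$ over $T$, again denoted by $\tau$.

\begin{lemma}\label{lemeuler}
\begin{enumerate}
\item $\chi(Y-D)=3\delta-2\chi(F)$.
\item Let $C\subset S$ be a smooth irreducible curve of degree $d>0$ over $\mbp^1$, unramified over $0$, $\infty$ and the critical values of $T$. Then $p^*C$ is smooth, with Euler number $d\delta+\chi(C)\chi(F)$.
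\item The pull-back of a general fiber of $S$ is smooth, with Euler number $0$.
\item For $t=0,\infty$, each of $p^*A_t$ and $p^*B_t$ is a sum of smooth prime divisors whose Euler numbers add up to $2\mu_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Sigma-S\simeq\mbc^*$, the spaces $Y-D$ and $(P-S)\times_{\mbp^1}T$ have the same Euler number. We have $\chi(P_t-S_t)=5-2=3$ for $t=0,\infty$, and $\chi(P_t-S_t)=3-\chi(S_t)$ otherwise. The Euler numbers of the remaining singular fibers of $S$ add up to $12-4=8$, and $T$ is smooth over the corresponding points. So $\chi(Y-D)=3\chi(T)-8\chi(F)$, which is (1).

In (2), $p^*C=C\times_{\mbp^1}T$ is smooth, and it is a $d$-fold cover of $T$ branched along smooth fibers. Its Euler number is $d\chi(T)-(2d-\chi(C))\chi(F)$. In (3), the divisor is the product of an elliptic curve and a smooth fiber of $T$.

For (4), let $W_h\subset D$ be the closure of $(A_t-B_t)\times V_h$. In the chart $U_i$ we have $u=u_iy_1\cdots y_{i-1}$, and $W_h$ is $\{y_h=0\}$ if $h<i$, is $\{u_i=0\}$ if $h=i$, and is empty if $h>i$. As $T_t$ has simple normal crossings, so does $p^*A_t=\sum W_h$. The divisor $W_h$ contains the point $o_i$ over $(x,y)$ exactly when $h\le i$ and $y\in V_h\cap V_i$. Each copy of $\mbc^*$ in Lemma \ref{lemres}(2) is contained in $W_h$ or disjoint from it. Also $A_t-B_t\simeq\mbc^*$, and there are two points $x\in A_t\cap B_t$. Hence
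$$\chi(W_h)=2\sum_{i\ge h}\chi(V_h\cap V_i),$$
and the sum over $h$ is $2\mu_t$. The case of $B_t$ is symmetric.
\end{proof}

Now fix integers $a_0,a_\infty\ge0$ and $k\ge1$. For $t=0,\infty$, let $i_t\in\{1,2\}$ have the parity of $a_t$, and put
$$L_t=i_tR_t+\frac{a_t+i_t-2}{2}A_t+\frac{a_t-i_t+2}{2}B_t\ \sim\ i_tH+\frac{a_t-i_t+2}{2}f-2A_t .$$
This is an effective divisor, made of $3i_t$ sections and $a_t$ fiber components. Let $j=6-i_0-i_\infty\in\{2,3,4\}$, and let $C$ be a general member of the very ample system $|jH+kf|$. By Bertini's theorem, $C$ is as in Lemma \ref{lemeuler}(2). For all large $m$, Lemma \ref{lemgrow} gives
\begin{equation}\label{budget}
\begin{aligned}
(\tau^m)^*N_{S/P}+(\tau^{-m})^*N_{S/P}&\sim6H+(3cm^2+2)f-2A_0-2A_\infty\\
&\sim L_0+L_\infty+C+f_1+\dots+f_r,
\end{aligned}
\end{equation}
where $f_1,\dots,f_r$ are general fibers and $r$ tends to infinity with $m$. By Lemma \ref{lemeuler}, the pull-back of the last divisor is a sum $\Theta_1+\dots+\Theta_N$ of smooth prime divisors on $D$, with repetitions, where $N\ge r$.

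Let $\iota_1,\iota_2:D\ra Y$ be the compositions of $\tau^m$ and $\tau^{-m}$ with the inclusion. Embed $D$ by $\iota_1$ and blow up $Y$ along $\Theta_1$. The strict transform of $D$ is an anticanonical copy of $D$, whose normal bundle has been twisted by $-\Theta_1$. Blow up $\Theta_2$ in this copy, and continue up to $\Theta_N$. Call the result $X_1$. Let $X_2=Y$, with $D$ embedded by $\iota_2$.

The notation needed from now on is:
\begin{itemize}
\item $T$, $F$, $\delta$, $\mu_0$, $\mu_\infty$: the given fibration and its invariants.
\item $a_0,a_\infty\ge0$, $k\ge1$ and $m\gg0$: the parameters of the construction.
\item $j$: two plus the number of odd integers among $a_0,a_\infty$.
\item $\mcX=X_1\cup X_2$: the normal crossing variety obtained by gluing along $D$.
\item $X_i^*=X_i-D$.
\end{itemize}

\begin{proposition}\label{propX}
\begin{enumerate}
\item $X_1$ and $X_2$ are projective and rational, $D$ is a connected anticanonical divisor of both, and $N_{D/X_1}\otimes N_{D/X_2}$ is trivial.
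\item $H^1(D,\mbz)=0$, and $H^q(\mcX,\mco_\mcX)=0$ for $0<q<n$.
\item $X_1^*$ is simply-connected.
\item $b_2(\mcX)\ge N-b_2(D)$.
\item $\chi(X_1^*)+\chi(X_2^*)$ is equal to
\begin{equation}\label{euler}
24\delta+(32-3j-j^2-6jk)\chi(F)+2a_0\mu_0+2a_\infty\mu_\infty .
\end{equation}
\item If $\mcL$ is a line bundle on $\mcX$ whose restrictions to $X_1$ and $X_2$ both have nonzero sections, then $h^0(\mcX,\mcL^{s})=O(s^{n-2})$ as $s\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Property (1) follows from the construction and \eqref{budget}.

\medskip

Since $Y$ is rational, Serre duality and the sequence
$$0\ra\mco_Y(K_Y)\ra\mco_Y\ra\mco_D\ra0$$
give $H^q(D,\mco_D)=0$ for $0<q<n-1$. In particular $H^1(D,\mbz)=0$. The rest of (2) follows from the sequence
$$0\ra\mco_\mcX\ra\mco_{X_1}\oplus\mco_{X_2}\ra\mco_D\ra0 .$$

\medskip

As $X_1$ is simply-connected and $D$ is irreducible, $\pi_1(X_1^*)$ is normally generated by a small loop around $D$. A ruling of the last exceptional divisor is a sphere meeting $D$ transversally at one point, so this loop is trivial. This proves (3). Property (4) follows from $b_2(X_1)\ge N$ and the Mayer--Vietoris sequence.

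\medskip

For (5), we have
$$\chi(X_1^*)+\chi(X_2^*)=2\chi(Y-D)+\sum_\nu\chi(\Theta_\nu).$$
The horizontal curves in \eqref{budget} are $3(6-j)$ sections and $C$. Their total degree over $\mbp^1$ is $18$, and $\chi(C)=3j-j^2-6jk$ by adjunction. By Lemma \ref{lemeuler}, the sum is
$$6\delta-4\chi(F)+18\delta+\bigl(6(6-j)+\chi(C)\bigr)\chi(F)+2a_0\mu_0+2a_\infty\mu_\infty,$$
which is \eqref{euler}.

\medskip

For (6), we argue as in \S3 of \cite{Sa}. The push-forward of the divisor class $\mcL|_{X_i}$ to $\mbp^2\times T$ has the form $\mco(d_i)\boxtimes\mathcal M_i$. It is effective, so $d_i\ge0$. The class $\mcL|_{X_i}$ differs from the pull-back of $\mco(d_i)\boxtimes\mathcal M_i$ by exceptional divisors.

We restrict to the generic fiber of $D\ra T$. This is the base change of $E$ to $\mbc(T)$, and $\Pic(E)$ injects into its Picard group. Every exceptional divisor restricts to a class in $\Lambda$, because all the horizontal curves in \eqref{budget} do. Comparing the restrictions from $X_1$ and $X_2$, we find
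$$(d_1H_m-d_2H_{-m})|_E\in\Lambda .$$
By \eqref{transl}, $6m(d_1+d_2)\xi\in\Lambda$, and so $d_1=d_2=0$. Therefore
$$h^0(\mcX,\mcL^s)\le\sum_ih^0(X_i,\mcL^s)\le\sum_ih^0(T,\mathcal M_i^s)=O(s^{n-2}).\qedhere$$
\end{proof}

\section{Construction of a $K3$-fibered threefold $Z$}
\label{sec4}

Fix an integer $\gamma$ with $-3\le\gamma\le4$. It is classical that there are smooth real plane quartic curves whose real locus consists of one, two, three or four ovals, none inside another (see Table 1 in \cite{PlStVi}). For $b$ ovals, the union of the closed disks that they bound has Euler number $b$, and the closure of its complement in $\mbr\mbp^2$ has Euler number $1-b$. So we can choose a real quartic form $\varphi(x_0,x_1,x_2)$, defining a smooth complex curve with real points, such that
$$\chi\bigl(\{\varphi\ge0\}\subset\mbr\mbp^2\bigr)=\gamma .$$

Consider the $K3$ surface
$$K=\{x_3^4=\varphi(x_0,x_1,x_2)\}\subset\mbp^3 .$$
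Let $\sigma$ multiply $x_3$ by $\sqrt{-1}$ and let $\rho$ be complex conjugation. They generate a dihedral group $G$ of order $8$. The fixed loci are as follows:
\begin{itemize}
\item Each nontrivial power of $\sigma$ fixes exactly the curve $\{x_3=0\}$, whose Euler number is $-4$.
\item The other four elements are antiholomorphic involutions. Each has a real surface as its fixed locus, which is non-empty because it contains the ovals.
\item The fixed locus of $\rho$ covers $\{\varphi>0\}$ twice and the ovals once. Its Euler number is $2\gamma$.
\end{itemize}

Let $\kappa$ be the Ricci-flat K\"ahler form in the hyperplane class. By uniqueness, $\sigma^*\kappa=\kappa$ and $\rho^*\kappa=-\kappa$. Let $\omega$ be the positive multiple of $x_3^{-3}dx_1\wedge dx_2$ (in the chart $x_0=1$) with $\omega\wedge\bar\omega=2\kappa^2$. Then $\sigma^*\omega=\sqrt{-1}\,\omega$ and $\rho^*\omega=\bar\omega$. Let $G$ act on the twistor space $\mathcal T$ by
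$$\sigma(x,\zeta)=(\sigma x,\sqrt{-1}\,\zeta),\qquad\rho(x,\zeta)=(\rho x,1/\zeta).$$
The form
$$\theta=\zeta^{-1}\omega_\zeta=\zeta^{-1}\omega+2\kappa-\zeta\bar\omega$$
satisfies $\sigma^*\theta=\theta$ and $\rho^*\theta=-\theta$. Hence $G$ preserves $\theta\wedge d\zeta/\zeta$. This form determines the complex structure on a dense open set, so the action on $\mathcal T$ is holomorphic.

Choose finitely many distinct points $t_\nu\in\mbc^*$, square roots $s_\nu$ of them, and exponents $d_\nu\in\{2,3\}$, at least one of which is $3$. Let $\Gamma$ be the smooth connected compact curve defined by
$$\zeta^4=\prod_\nu\left(\frac{s-s_\nu}{s+s_\nu}\right)^{d_\nu}.$$
The group $G$ acts on $\Gamma$ by $\sigma(s,\zeta)=(s,\sqrt{-1}\,\zeta)$ and $\rho(s,\zeta)=(-s,1/\zeta)$. The quotient map is $t=s^2:\Gamma\ra\mbp^1$. The nontrivial stabilizers are:
\begin{itemize}
\item $\langle\sigma\rangle$ over $t_\nu$ if $d_\nu=3$, and $\langle\sigma^2\rangle$ over $t_\nu$ if $d_\nu=2$.
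\item Groups of order two, not contained in $\langle\sigma\rangle$, over $t=0$ and $t=\infty$. The stabilizer of $(s,\zeta)=(\infty,1)$ is $\langle\rho\rangle$.
\end{itemize}

Let $\widetilde Z\ra\Gamma$ be the pull-back of the twistor family by $\zeta:\Gamma\ra\mbp^1$. It is a smooth family of $K3$ surfaces with an action of $G$, and it carries the $G$-invariant meromorphic three-form
$$\Xi=\theta\wedge ds=\omega_\zeta\wedge\frac{ds}{\zeta}.$$
At a point over $s=s_\nu$, both $ds$ and $\zeta$ vanish to order $3$ if $d_\nu=3$, and to order $1$ if $d_\nu=2$. So $\Xi$ has no zero or pole there. By invariance, the same holds over $s=-s_\nu$. The only contribution to the divisor of $\Xi$ comes from the double pole of $ds$:
\begin{equation}\label{divXi}
{\rm div}\,\Xi=-2\{s=\infty\}=-t^*(\infty).
\end{equation}

Let $x\in\Gamma$ have a stabilizer $G_x$ of order $r>1$. All nontrivial elements of $G_x$ have the same fixed locus $C_x$ in the fiber over $x$. It is non-empty and has real dimension two, so it is a smooth complex curve in $\widetilde Z$, possibly disconnected. Near this fiber, $G_x$ preserves a holomorphic volume form, namely $\Xi$ or $\Xi/t$. Therefore its action near a point of $C_x$ has the form
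$$(z_1,z_2,w)\mapsto(z_1,\eta^{-1}z_2,\eta w),\qquad\eta^r=1,$$
where $w$ is a coordinate on $\Gamma$ and $w^r$ is a coordinate on $\mbp^1$.

Thus the singularities of $\widetilde Z/G$ are locally products of a smooth curve and a surface singularity of type $A_{r-1}$. Let $Z$ be the crepant resolution obtained by blowing up the singular locus repeatedly. It is a fibration $\pi:Z\ra\mbp^1$. Write a fiber as a sum of prime divisors with repetitions, $Z_t=V_1+\dots+V_l$, and put
$$\epsilon(t)=\chi(V_1)+\dots+\chi(V_l).$$

\begin{proposition}\label{propZ}
\begin{enumerate}
\item $K_Z\sim-f$.
\item The fibers over $t\ne0,\infty,t_\nu$ are smooth $K3$ surfaces, and only countably many of them are projective.
\item Every fiber has smooth components, at least one of multiplicity one.
\item $\epsilon(t)=24$ for a smooth fiber, $\epsilon(t_\nu)=12$ if $d_\nu=2$, $\epsilon(t_\nu)=-36$ if $d_\nu=3$, and $\epsilon(\infty)=24+6\gamma$.
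\item $H^q(Z,\mco_Z)=0$ for $q>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\widetilde Z\ra\widetilde Z/G$ is unramified in codimension one and the resolution is crepant. So (1) follows from \eqref{divXi}. Property (2) holds because $\zeta$ is not constant on $\Gamma$.

\medskip

Let $x$, $r$ be as above and let $t$ be the image of $x$. Taking the divisor of $w^r$ on the minimal resolution of the $A_{r-1}$ singularity, we find
$$Z_t=rQ_r+(r-1)Q_{r-1}+\dots+Q_1 .$$
Here $Q_r$ is the smooth quotient of the fiber over $x$ by $G_x$, and $Q_1,\dots,Q_{r-1}$ are $\mbp^1$-bundles over $C_x$. This proves (3). Since $r\chi(Q_r)=24+(r-1)\chi(C_x)$, we get
$$\epsilon(t)=24+(r-1)\chi(C_x)+r(r-1)\chi(C_x)=24+(r^2-1)\chi(C_x).$$
Substituting $(r,\chi(C_x))=(2,-4)$, $(4,-4)$ and $(2,2\gamma)$ gives (4).

\medskip

The direct images of $\mco_{\widetilde Z}$ on $\Gamma$ in degrees $0,1,2$ are $\mco_\Gamma$, zero and a line bundle. The singularities of $\widetilde Z/G$ are rational, so $R^q\pi_*\mco_Z$ is obtained by pushing these to $\mbp^1$ and taking $G$-invariants. Hence $\pi_*\mco_Z=\mco_{\mbp^1}$, $R^1\pi_*\mco_Z=0$ and $R^2\pi_*\mco_Z=\mco_{\mbp^1}(b)$ for some $b$. By (1),
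$$H^1(\mbp^1,\mco(b-1))=H^3(Z,K_Z)=\mbc .$$
So $b=-1$, and the Leray spectral sequence gives (5).
\end{proof}

\section{The examples}
\label{sec5}

By Proposition \ref{propX}, Theorem \ref{smoothing} applies to $\mcX$. Let $\mathfrak X\ra\Delta$ be the resulting family.

\begin{theorem}\label{thmA}
For all small $z\ne0$ outside a countable set, $M_z$ is a non-K\"ahler Calabi--Yau $n$-fold. Its Euler number is \eqref{euler}, which does not depend on $m$, and $b_2(M_z)$ tends to infinity with $m$.
\end{theorem}

\begin{proof}
The arguments follow those of \cite{HaSa, Sa}. The Clemens map gives $\chi(M_z)=\chi(X_1^*)+\chi(X_2^*)$. Its Leray spectral sequence gives an exact sequence
$$\mbz\ra H^2(\mcX,\mbz)\ra H^2(M_z,\mbz)\ra H^1(D,\mbz)=0 .$$
Hence $b_2(M_z)\ge N-b_2(D)-1$. Here $D$ is independent of $m$, while $N$ tends to infinity.

By the Seifert--van Kampen theorem and Proposition \ref{propX}(3), $\pi_1(M_z)$ is a quotient of $\pi_1(X_2^*)$ in which the loop around $D$ is trivial. So it is a quotient of $\pi_1(X_2)=1$.

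By semicontinuity, we may shrink $\Delta$ so that $H^q(M_z,\mco)=0$ for $0<q<n$ and all $z$. Then $H^1(\mathfrak X,\mco)=H^2(\mathfrak X,\mco)=0$, and the exponential sequence gives
$$\Pic(\mathfrak X)=H^2(\mcX,\mbz),\qquad\Pic(M_z)=H^2(M_z,\mbz).$$
Since $\omega_\mcX$ is trivial, so are $K_{\mathfrak X}$ and $K_{M_z}$. Thus $M_z$ is a Calabi--Yau $n$-fold. We also see that $\Pic(\mathfrak X)$ is countable and maps onto $\Pic(M_z)$.

For each $\mcL\in\Pic(\mathfrak X)$, the dimension of the space of sections of $\mcL$ on a fiber takes its minimum outside a discrete subset of $\Delta$. Choose $z\ne0$ outside all these subsets. Suppose that $M_z$ is K\"ahler. Then it is projective, so some $\mcL\in\Pic(\mathfrak X)$ is very ample on $M_z$. By Grauert's base change theorem, and because $\Delta$ is Stein, $\mcL$ has a nonzero section on $\mathfrak X$. After twisting $\mcL$ by multiples of $X_1$ and $X_2$, which does not change $\mcL|_{M_z}$, this section vanishes identically on neither component. Then Proposition \ref{propX}(6) and the choice of $z$ give
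$$h^0(M_z,\mcL^s)\le h^0(\mcX,\mcL^s)=O(s^{n-2}).$$
This contradicts ampleness.
\end{proof}

For the second series, let $S'$ be the rational elliptic surface of a general pencil of plane cubics. Its singular fibers are twelve irreducible curves, each with one node. Let $\Pi\subset\mbp^1$ be the set of the twelve critical values. Choose a branch at each node, and order the components of the fibers of $Z$. By Proposition \ref{propZ}(3), the manifold $S'*Z$ is defined.

\begin{theorem}\label{thmB}
$M=S'*Z$ is a non-K\"ahler Calabi--Yau fourfold with
$$\chi(M)=\sum_{t\in\Pi}\epsilon(t).$$
Its second Betti number is at least the number of points $t_\nu$ outside $\Pi$.
\end{theorem}

\begin{proof}
Since $K_{S'}\sim-f$ and $K_Z\sim-f$, the fiber product is an anticanonical divisor of the fivefold $S'\times Z$, and $K_M$ is trivial by Lemma \ref{lemres}(3). By Proposition \ref{propZ}(5) and the K\"unneth formula, $H^q(S'\times Z,\mco)=0$ for $q>0$. The structure sequence of the divisor, Serre duality and Lemma \ref{lemres}(3) now give $H^q(M,\mco_M)=0$ for $q=1,2,3$.

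Let $S^\circ\subset S'$ and $M^\circ\subset M$ be the complements of the fibers over the critical values of $Z$. Then $M^\circ\ra S^\circ$ is a fiber bundle with $K3$ fibers, so $\pi_1(M^\circ)=\pi_1(S^\circ)$. As $S'$ is simply-connected, this group is normally generated by small loops around the removed fibers. By Proposition \ref{propZ}(3), $Z\ra\mbp^1$ has a local section near every point. Hence $M\ra S'$ has a local section near a general point of each removed fiber, and the loops bound disks in $M$. Since $\pi_1(M^\circ)$ maps onto $\pi_1(M)$, the manifold $M$ is simply-connected.

By Proposition \ref{propZ}(2), $M$ contains a non-projective $K3$ surface. So $M$ is not projective, and therefore not K\"ahler.

With the nodes removed, each fiber of $S'$ is a torus or $\mbc^*$. So only the parts of $M$ lying over the nodes contribute to $\chi(M)$. By Lemma \ref{lemres}(2), the part over the node of $S'_t$ has Euler number $\sum\chi(V_i)=\epsilon(t)$.

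Finally, let $t_\nu\notin\Pi$. A ruling of $Q_1\subset Z_{t_\nu}$ lifts to a curve in $M$. This curve has intersection number $-2$ with the pull-back of $Q_1$ and is disjoint from the other fibers. So the curves obtained from different $t_\nu$ are independent in $H_2(M,\mbq)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $T$ be the rational elliptic surface of the pencil spanned by a general union $T_0$ of a line and a conic and a general triangle $T_\infty$. Then
$$\chi(F)=0,\qquad\delta=12,\qquad\mu_0=4+2=6,\qquad\mu_\infty=6+3=9 .$$
Theorem \ref{thmA} gives fourfolds with arbitrarily large $b_2$ and Euler number
$$288+12a_0+18a_\infty\qquad(a_0,a_\infty\ge0).$$
These values include every multiple of $6$ from $300$ on.

Next, choose the coordinate $t$ on the base of $S'$ so that $\infty\in\Pi$ and $0\notin\Pi$. Among the eleven finite points of $\Pi$, take $\alpha$ points as $t_\nu$ with $d_\nu=3$ and $\beta$ points as $t_\nu$ with $d_\nu=2$. Add any positive number of points $t_\nu\notin\Pi$ with $d_\nu=3$. Theorem \ref{thmB} and Proposition \ref{propZ}(4) give fourfolds with arbitrarily large $b_2$ and Euler number
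$$288-60\alpha-12\beta+6\gamma\qquad(\alpha+\beta\le11,\ -3\le\gamma\le4).$$
For fixed $\alpha\le10$, the choices $\beta=0,1$ yield every multiple of $6$ from $258-60\alpha$ to $312-60\alpha$. Together they cover the range from $-342$ to $312$. The choice $\alpha=11$, $\beta=0$ covers the range from $-390$ to $-348$.

Finally, choose the coordinate so that $0,\infty\notin\Pi$. Take all twelve points of $\Pi$, and any number of further points, as $t_\nu$ with $d_\nu=3$. The Euler number is then $12\cdot(-36)=-432$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
The divisibility is Lemma \ref{lemdiv}. For the existence, we need suitable fibrations $T$.

Let $W$ be a rational Fano manifold of dimension $n-2$. Let $F=\{g=0\}$ and $J_1+\dots+J_l=\{y_1\cdots y_l=0\}$ be anticanonical divisors, where $F$ and the $J_i$ are smooth and irreducible. Assume that $F+\sum J_i$ has simple normal crossings and that no three of the $J_i$ meet on $F$. The hypersurface
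$$\{tg=y_1\cdots y_l\}\subset W\times\mbp^1$$
is smooth outside $\{t=g=0\}$, where it has the form \eqref{local} with $(u,v)=(t,g)$. Let $T$ be its blow-up along the ideals $(t,y_1\cdots y_i)$. The proof of Lemma \ref{lemres} shows that $T$ is smooth with $K_T\sim-f$. It is projective and birational to $W$. We have $T_\infty=F$, so $\mu_\infty=\chi(F)$. The description of $\{u=0\}$ in the proof of Lemma \ref{lemeuler}(4) shows that $T_0$ is reduced with simple normal crossings and that
\begin{equation}\label{mu}
\mu_0=\sum_i\chi(J_i)+\sum_{h<i}\chi(J_h\cap J_i)+\sum_{h<i}\chi(J_h\cap J_i\cap F).
\end{equation}

Take $a_0+a_\infty$ odd, so that $j=3$. Then \eqref{euler} becomes
$$24\delta+2(7-9k+a_\infty)\chi(F)+2a_0\mu_0 .$$
For each fixed $a_0$, the number $7-9k+a_\infty$ takes every integer value: choose $k$ large and of the right parity. So if $\chi(F)\ne0$, Theorem \ref{thmA} realizes every element of
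\begin{equation}\label{coset}
24\delta+2\gcd(\chi(F),\mu_0)\,\mbz ,
\end{equation}
with arbitrarily large $b_2$.

For any $n\ge5$ we may take $W=\mbp^{n-2}$ and $l=1$. Then
$$\chi(F)=\frac{(2-n)^{n-1}+n(n-2)}{n-1}\ne0,$$
which proves the last assertion of the theorem.

For $n=5,6,7$, we use general members of the base-point free systems in the table below. There $B$ is the blow-up of $\mbp^2$ at four general points, $h$ is the class of a line and $q=-K_B-h$ is the class of a conic through the four points. The Euler numbers are computed by adjunction, and $\mu_0$ is displayed as the sum of the three terms of \eqref{mu}.
$$
\begin{array}{c|c|c|c|c}
n&W&J_i&\chi(F)&\mu_0\\ \hline
5&\mbp^3&\text{degrees }1,1,2&24&10+6+20=36\\
6&B\times B&(q,0),\ (h,-K_B)&-50&28+24-30=22\\
7&\mbp^5&\text{degrees }2,4&2610&194-176+2064=2082
\end{array}
$$
The numbers $2\gcd(\chi(F),\mu_0)$ are $24$, $4$ and $12$. Each of them divides $24$, so \eqref{coset} is $24\mbz$, $4\mbz$ and $12\mbz$ respectively.
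\end{proof}

In dimension four, the multiples of $6$ below $-390$ other than $-432$ remain undecided. The constructions above cannot produce arbitrarily negative values. In \eqref{euler}, the term containing $k$ vanishes because $F$ is an elliptic curve, and the sum in Theorem \ref{thmB} has only twelve terms. We do not know whether the Euler numbers of Calabi--Yau fourfolds are bounded below.

\begin{thebibliography}{PlStVi}

\bibitem[Fe]{Fe} T. Fei, \emph{A construction of non-K\"ahler Calabi--Yau manifolds and new solutions to the Strominger system}, Adv. Math. 302 (2016), 529--550.

\bibitem[Fr]{Fr} R. Friedman, \emph{On threefolds with trivial canonical bundle}, Proc. Sympos. Pure Math. 53, Amer. Math. Soc., 1991, 103--134.

\bibitem[HaSa]{HaSa} K. Hashimoto and T. Sano, \emph{Examples of non-K\"ahler Calabi--Yau 3-folds with arbitrarily large $b_2$}, Geom. Topol. 27 (2023), 131--152.

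\bibitem[HKLR]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987), 535--589.

\bibitem[KaNa]{KaNa} Y. Kawamata and Y. Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994), 395--409.

\bibitem[KoLe]{KoLe} A. Kovalev and N.-H. Lee, \emph{$K3$ surfaces with non-symplectic involution and compact irreducible $G_2$-manifolds}, Math. Proc. Cambridge Philos. Soc. 151 (2011), 193--218.

\bibitem[Le1]{Le1} N.-H. Lee, \emph{An example of non-K\"ahler Calabi--Yau fourfold}, Math. Res. Lett. 30 (2023), 807--820.

\bibitem[Le2]{Le2} N.-H. Lee, \emph{Updates on Calabi--Yau manifolds from pairs of non-compact Calabi--Yau manifolds}, arXiv:2608.07694.

\bibitem[LiWo]{LiWo} A. Libgober and J. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990), 139--154.

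\bibitem[PlStVi]{PlStVi} D. Plaumann, B. Sturmfels and C. Vinzant, \emph{Quartic curves and their bitangents}, J. Symbolic Comput. 46 (2011), 712--733.

\bibitem[Re]{Re} M. Reid, \emph{The moduli space of 3-folds with $K=0$ may nevertheless be irreducible}, Math. Ann. 278 (1987), 329--334.

\bibitem[Sa]{Sa} T. Sano, \emph{Examples of non-K\"ahler Calabi--Yau manifolds with arbitrarily large $b_2$}, J. Topol. 14 (2021), 1448--1460.

\bibitem[Sc]{Sc} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988), 177--199.

\bibitem[ScSk]{ScSk} F. Sch\"oller and H. Skarke, \emph{All weight systems for Calabi--Yau fourfolds from reflexive polyhedra}, Comm. Math. Phys. 372 (2019), 657--678.

\bibitem[Si]{Si} Y.-T. Siu, \emph{Every $K3$ surface is K\"ahler}, Invent. Math. 73 (1983), 139--150.

\bibitem[Ta]{Ta} K. Takegoshi, \emph{Relative vanishing theorems in analytic spaces}, Duke Math. J. 52 (1985), 273--279.

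\bibitem[Ya]{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
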